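\documentclass[a4paper,12pt]{article}
\usepackage{a4,amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGLp}{\mathrm{PGL}_2(\F_p)}
\newcommand{\PSLp}{\mathrm{PSL}_2(\F_p)}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sg}[1]{{}^{\sigma}\!#1}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}

\title{Projective frames and the moduli of quadratic $\Q$-curves
with a given mod~$p$ Galois representation}
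\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fern\'andez showed that the quadratic $\Q$-curves of degree $N$ with a given
projective mod $p$ Galois representation are parametrized by rational points on
explicit twists of the modular curve $X(N,p)$ or of an Atkin--Lehner quotient of
it. He deduced that they are finite in number, except possibly when $p=3$ and
$N=2,4$. We give a short proof of these results, for the same twists. It uses a
curve with two geometric components on which the Galois group, the group $\PGLp$
and the Atkin--Lehner involution commute with one another. Each parametrization
then reduces to counting the projective bases in which a representation has
prescribed matrices. The genus bounds need no tables, because the involution has
no fixed points for $N\neq4$.
\end{abstract}

%-----------------------------------------------------------------------
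\section{\large Introduction}\label{intro}

Let $p$ be an odd prime and let $N>1$ be an integer prime to $p$. Number fields
$L$ are taken inside $\Qbar\subset\C$, and $\G_L$ stands for
$\mathrm{Gal}(\Qbar/L)$. Isogenies and isomorphisms of elliptic curves are taken
over $\Qbar$, and Galois representations are continuous. A \emph{$\Q$-curve of
degree $N$} is an elliptic curve $E$ without CM, defined over a quadratic field
and cyclically $N$-isogenous to its conjugate. The isogeny extends the Galois
action on the lines of $E[p]$ to a representation
$$\varrho_E\,\colon\,\G_\Q\,\To\,\PGLp,$$
and $E$ is said to \emph{realize} every representation conjugate to $\varrho_E$.

Given a representation $\varrho$, Fern\'andez \cite{Fer} found curves whose
rational points yield the $\Q$-curves of degree $N$ realizing it. They are built
from the modular curve $X(N,p)$ of the group $\Gamma_0(N)\cap\Gamma(p)$. In the
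\emph{cyclotomic case}, where $N$ is a square mod $p$, one takes two twists of a
quotient $X^+(N,p)$, or two twists of $X(N,p)$ if the quadratic field is
prescribed. In the \emph{non-cyclotomic case}, where $N$ is not a square mod $p$,
one twist of $X(N,p)$ suffices. These are Theorems 5.2, 5.4 and 6.4 of
\cite{Fer}, and Corollaries 5.3 and 6.5 there are the resulting finiteness
statements. The analogue for elliptic curves and twists of $X(p)$ is in
\cite{FLR}, and the case $N=5$, $p=3$ is made explicit in \cite{FGL}.

Our purpose is to prove these five statements more simply. The proof in
\cite{Fer}, which is the only one we know of, works on a geometrically connected
model of $X(N,p)$. Galois conjugation does not commute with changes of basis on
that model. One therefore has to find the Galois action on the automorphisms,
test the rationality of a point case by case, and study surjectivity and
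injectivity separately. We drop the condition on the Weil pairing and take bases
of $E[p]$ only up to scalars. The resulting curve $M$ has two geometric
components, but all the actions on it commute. The moduli problem on $M$ is solved
by a single count, which does not depend on $N$ mod $p$. The two cases differ only
in whether the Atkin--Lehner involution preserves the components or exchanges them.

The ingredients are classical. The count is an instance of the twisting lemma for
Galois covers, for which see \cite{DL}. The use of an $N$-isogeny to descend the
projective $p$-torsion goes back to Shih \cite{Sh74,Sh78} and to Serre's account
of his work \cite[Chapter 5]{Se}. Ellenberg \cite[Section 2]{El} twists by the
same Atkin--Lehner involution on curves with a Borel or Cartan normalizer structure
at $p$. What we add is the reduction of all three theorems to this one count, and a
trace argument that replaces the appeal in \cite{Fer} to the classification of
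hyperelliptic modular curves and to genus tables. No result of \cite{Fer} is assumed.

Section \ref{frames} solves the moduli problem on $M$. Section \ref{auts}
identifies a component of $M$ with $X(N,p)$ and bounds the genera. Section
\ref{model} writes the rational model and the cocycles of \cite{Fer} in terms of
$M$. The theorems are read off in Sections \ref{cyc} and~\ref{noncyc}, together
with the exact size of the fibers of each parametrization.

%-----------------------------------------------------------------------
\section{\large Projective frames and the representations attached to
quadratic $\Q$-curves}\label{frames}

In this section we introduce $M$, recall the definition of $\varrho_E$ and count
the points of $M$ that realize a given representation. For the construction of
$\varrho_E$ in greater generality, see \cite{Ri,ES}.

A \emph{frame} of an elliptic curve $E$ is a basis $[T_1,T_2]$ of $E[p]$ up to a
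common factor in $\F_p^{\,*}$. We treat bases as row vectors, so that $\PGLp$ acts
simply transitively on the frames of $E$ from the right. An isogeny of degree prime
to $p$ carries frames to frames and commutes with this action. Multiplication by
an integer prime to $p$ fixes every frame.

Consider the triples $(E,C,[T_1,T_2])$, where $C$ is a cyclic subgroup of order $N$
and $[T_1,T_2]$ is any basis of $E[p]$. They have a fine moduli space $Y$, which is
a smooth affine curve over $\Q$ \cite[3.7.1 and 4.7.2]{KM}. Let $M$ be the smooth
completion of $Y/\F_p^{\,*}$. Its non-cuspidal points are the isomorphism classes of
triples $x=(E,C,f)$ with $f$ a frame of $E$. For $g$ in $\PGLp$, put
$$x\,g\,=\,(E,\,C,\,fg),\qquad W x\,=\,\bigl(E/C,\ E[N]/C,\ f \bmod C\bigr).$$
These operations are functorial, so they define automorphisms of $M$ over $\Q$.
They commute with each other, and $W^2=1$ because applying $W$ twice multiplies a
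basis by $N$. Thus \emph{the actions of $\G_\Q$, $\PGLp$ and $W$ on $M(\Qbar)$ commute}.
Forgetting the frame gives a commutative diagram over $\Q$
$$\xymatrix{ M \ar[r]\ar[d] & M/W \ar[d] \\ X_0(N) \ar[r] & X^+(N) }$$
where $X^+(N)$ is the quotient of $X_0(N)$ by the Atkin--Lehner involution $w_N$.
We call an algebraic point on any of our curves \emph{good} if it is neither a cusp
nor a CM point.

Let $P=(E,C)$ be a good point on $X_0(N)$, and let $j$ and $j'$ be the invariants
of $E$ and $E'=E/C$. The group $\mathrm{Hom}(E,E')$ is infinite cyclic, and its
two generators are the only isogenies in it with cyclic kernel. Hence $P$ is
determined by the ordered pair $(j,j')$, and $j\neq j'$ because $N>1$. The
involution $w_N$ exchanges $j$ and $j'$, so $w_NP\neq P$. The image of $P$ on
$X^+(N)$ is rational exactly when $\G_\Q$ preserves the set $\{j,j'\}$. With
$k=\Q(j)$, this can happen in two ways:
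\begin{itemize}
\item[$\cdot$] The field $k$ is quadratic and $j'$ is the conjugate of $j$. This
says that $E$ is a $\Q$-curve of degree $N$ defined over $k$.
\item[$\cdot$] Both $j$ and $j'$ are rational. As in \cite{Fer}, the unordered pair
$\{E,E'\}$ is then called a \emph{fake $\Q$-curve of degree $N$}.
\end{itemize}
For a field $k$ of degree at most two, put $\kappa(\sigma)=0$ if $\sigma\in\G_k$
and $\kappa(\sigma)=1$ otherwise. In both situations we have
\begin{equation}\label{P}
\sg{P}\,=\,w_N^{\kappa(\sigma)}P\qquad\text{for all }\sigma\in\G_\Q.
\end{equation}
So the good rational points on $X^+(N)$ are the isomorphism classes of $\Q$-curves
of degree $N$ up to Galois conjugation, together with those of fake ones. For a
given quadratic field $k$, the good points on $X_0(N)$ satisfying (\ref{P}) are the
isomorphism classes of $\Q$-curves of degree $N$ defined over $k$.

Assume (\ref{P}) and choose a model of $E$ over $k$. For $\sigma\in\G_k$, let
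$\lambda_\sigma$ be the identity of $E$. For $\sigma\notin\G_k$, the equality
$w_N(\sg{P})=P$ provides an isogeny $\lambda_\sigma\colon\sg{E}\To E$, unique up to
sign, which has kernel $\sg{C}$ and maps $\sg{E}[N]$ onto $C$. By definition,
$\varrho_E$ is the action $\ell\mapsto\lambda_\sigma(\sg{\ell})$ on the lines of
$E[p]$. Its matrices $\varrho_f(\sigma)$ in a frame $f$ are therefore given by
$\lambda_\sigma(\sg{f})=f\varrho_f(\sigma)$. For the point $x=(E,C,f)$ we have
$W^{\kappa(\sigma)}(\sg{x})=(E,C,\lambda_\sigma(\sg{f}))$, that is,
\begin{equation}\label{key}
\sg{x}\,=\,W^{\kappa(\sigma)}\,x\,\varrho_f(\sigma).
\end{equation}
Since $\mathrm{Aut}(E)=\{\pm1\}$, distinct frames of $E$ give distinct points of
$M$ above $P$. Hence (\ref{key}) determines $\varrho_f$ in terms of $x$. It shows
that $\varrho_f$ is a homomorphism, that it does not depend on the model of $E$, and
that $\varrho_{fg}=g^{-1}\varrho_f\,g$. Applying $W$ to (\ref{key}) shows that
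$E$ and $E'$ realize the same representations.

Given a representation $r\colon\G_\Q\To\PGLp$, we write $Z(r)$ for the centralizer
of its image in $\PGLp$. Let $\mathcal Q(r)\subset X^+(N)(\Q)$ be the set of
isomorphism classes of possibly fake $\Q$-curves of degree $N$ realizing $r$, up to
Galois conjugation. For a quadratic field $k$, let
$\mathcal Q_k(r)\subset X_0(N)(k)$ be the set of isomorphism classes of
$\Q$-curves of degree $N$ defined over $k$ and realizing $r$.

\begin{prop}\label{count}
Let $r\colon\G_\Q\To\PGLp$ be any representation.
\begin{itemize}
\item[\rm(a)] The good points $y$ on $M/W$ such that $\sg{y}=y\,r(\sigma)$ for all
$\sigma$ project onto $\mathcal Q(r)$.
\item[\rm(b)] For a quadratic field $k$, the good points $x$ on $M$ such that
$\sg{x}=W^{\kappa(\sigma)}x\,r(\sigma)$ for all $\sigma$ project onto
$\mathcal Q_k(r)$.
\end{itemize}
Every fiber of either map has exactly $|Z(r)|$ elements.
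\end{prop}

\begin{pf}
A point as in (a) lies above a good rational point on $X^+(N)$, and a point as in
(b) lies above a good point on $X_0(N)$ satisfying (\ref{P}). Fix a point of either
kind and represent it by $P=(E,C)$. The fiber of $M$ above $P$ is the set of frames
of $E$. Since $w_NP\neq P$, this fiber maps bijectively to the fiber of $M/W$ above
the image of $P$. By (\ref{key}), the point given by a frame $f$ satisfies the
equation in (a), or the one in (b), if and only if $\varrho_f=r$. As
$\varrho_{fg}=g^{-1}\varrho_f\,g$, such a frame $f$ exists exactly when $E$ realizes
$r$, and the frames with this property are then the $fg$ with $g\in Z(r)$.
\end{pf}

%-----------------------------------------------------------------------
\section{\large Automorphisms and genus of the curve $X(N,p)$}\label{auts}

We now locate $X(N,p)$ and its automorphisms inside $M$. The section ends with the
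genus bounds, which are needed only for the finiteness statements.

Write $\det\colon\PGLp\To\{\pm1\}$ for the Legendre symbol of the determinant. Its
kernel is $\PSLp$. Write $\eps\colon\G_\Q\To\{\pm1\}$ for the Legendre symbol of the
mod $p$ cyclotomic character. Put $\Gamma=\Gamma_0(N)\cap\Gamma(p)$ and, for $z$ in
the upper half-plane $\HH$,
$$E_z=\C/(\Z+\Z z),\qquad x(z)=\bigl(E_z,\,\langle1/N\rangle,\,[1/p,\,z/p]\bigr).$$
The Weil pairing $\zeta=e_p(1/p,z/p)$ does not depend on $z$. We use the standard
uniformization of $Y$ \cite[Chapter IV]{DR}: the components of $Y(\C)$ are indexed by
the $p-1$ values of $e_p(T_1,T_2)$, and $z\mapsto x(z)$ identifies
$\Gamma\backslash\HH$ with the component indexed by $\zeta$.

If $e_p(T_1,T_2)=\zeta^n$, give the corresponding point $x$ of $M$ the \emph{sign}
$s(x)=\bigl(\frac np\bigr)$. A scalar $a$ multiplies $n$ by $a^2$, and the scalars
$\pm1$ act trivially on $Y$. So $M$ has two geometric components $M_+$ and $M_-$,
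distinguished by the sign, and $z\mapsto x(z)$ identifies $X(N,p)$ with $M_+$. The
Weil pairing is bilinear, alternating and Galois equivariant, and an isogeny raises
it to its degree \cite[III.8]{Si}. Therefore
\begin{equation}\label{sign}
s(xg)=\det(g)\,s(x),\qquad s(\sg{x})=\eps(\sigma)\,s(x),\qquad
s(Wx)=\Bigl(\frac Np\Bigr)s(x).
\end{equation}
In particular, $W$ preserves each component in the cyclotomic case and exchanges the
two in the non-cyclotomic case. Taking signs in (\ref{key}) gives
\begin{equation}\label{det}
\det\varrho_E(\sigma)\,=\,\eps(\sigma)\Bigl(\frac Np\Bigr)^{\kappa(\sigma)}.
\end{equation}

The cocycles of \cite{Fer} refer to automorphisms of $X(N,p)$ through matrices
acting on $\HH$. The next lemma translates this notation; it is the usual lattice
computation, made also in \cite[Section 4]{Fer}. An \emph{Atkin--Lehner matrix} is
an element of the coset
$\Gamma_0(N)\left(\begin{smallmatrix}0&-1\\N&0\end{smallmatrix}\right)$, that is,
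an integer matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
determinant $N$ with $a,c,d$ divisible by $N$. For any matrix $A$, put
$$\hat A\,=\,J\,{}^{\mathrm t}\!A\,J\,=\,\begin{pmatrix}d&b\\c&a\end{pmatrix},
\qquad\text{where}\quad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
This operation is an involution and reverses products.\footnote{The definition
$J\,{}^{\mathrm t}\!A\,J$ is the one given and used in \cite{Fer}. The entrywise
formula printed after it in the arXiv version has $b$ and $c$ interchanged.}

\begin{lemma}\label{matrix}
One has $x(Az)=x(z)\hat A$ for $A$ in $\Gamma_0(N)$, and $x(Az)=Wx(z)\hat A$ for an
Atkin--Lehner matrix $A$.
\end{lemma}

\begin{pf}
Let $n=\det A\in\{1,N\}$. Multiplication by $(cz+d)/n$ sends $1$ and $Az$ to
$(cz+d)/n$ and $(az+b)/n$, which form a basis of $\frac1n\Z+\Z z$. So it induces an
isomorphism $E_{Az}\To E_z/\langle1/n\rangle$. The image of the point $1/N$ is
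$d/N$ if $n=1$ and $(c/N)\,z/N$ if $n=N$. It generates $\langle1/N\rangle$ in the
first case and $E_z[N]/\langle1/N\rangle$ in the second. The image of the basis
$[1/p,\,Az/p]$, multiplied by the scalar $n$, is
$[(cz+d)/p,\,(az+b)/p]=[1/p,\,z/p]\,\hat A$.
\end{pf}

Reduction mod $p$ maps $\Gamma_0(N)$ onto $\PSLp$. It thus maps the Atkin--Lehner
matrices onto the elements of $\PGLp$ with determinant $\bigl(\frac Np\bigr)$. By the
lemma, these matrices induce the following automorphisms of $X(N,p)=M_+$:
\begin{itemize}
\item[$\cdot$] A matrix in $\Gamma_0(N)$ reducing to $\gamma\in\PSLp$ induces
$[\gamma]\colon x\mapsto x\hat\gamma$.
\item[$\cdot$] In the cyclotomic case, an Atkin--Lehner matrix that is scalar mod $p$
induces the restriction $w$ of $W$. We put $X^+(N,p)=X(N,p)/w=M_+/W$.
\item[$\cdot$] In the non-cyclotomic case, an Atkin--Lehner matrix reducing to
$\gamma\notin\PSLp$ induces $[\gamma]\colon x\mapsto Wx\hat\gamma$.
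\end{itemize}
They generate a group isomorphic to $\PSLp\times\langle w\rangle$ in the cyclotomic
case and to $\PGLp$ in the other. Its order is the degree of $X(N,p)\To X^+(N)$, so
it is the full group of this covering. The map $\gamma\mapsto[\gamma]$ is the
canonical identification of \cite{Fer}, and $w$ is the central involution used there.

\begin{prop}\label{genus}
Assume that $(N,p)$ is neither $(2,3)$ nor $(4,3)$. Then $X(N,p)$ has genus at least
two, and so does $X^+(N,p)$ in the cyclotomic case.
\end{prop}

\begin{pf}
Put $m=|\PSLp|$. Let $\mu_N$ be the index of $\Gamma_0(N)$ in $\SL_2(\Z)$ and $c_N$
the number of cusps of $X_0(N)$. Each of these cusps has width dividing $N$, so its
stabilizer has image of order $p$ in $\PSLp$, and $m/p$ cusps of $X(N,p)$ lie above
it. As $\Gamma$ has no elliptic elements, the Hurwitz formula over $X(1)$ gives, for
the genus $g$ of $X(N,p)$,
$$2g-2\,=\,m\left(\frac{\mu_N}6-\frac{c_N}p\right).$$
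For a prime $\ell$ we have $(\mu_\ell,c_\ell)=(\ell+1,2)$, so $X(\ell,p)$ has genus
at least two whenever $\ell\neq p$ and $(\ell,p)\neq(2,3)$. The same holds for
$X(8,3)$, since $(\mu_8,c_8)=(12,4)$. Our curve $X(N,p)$ covers one of these, which
proves the first claim.

In the cyclotomic case, suppose that $w$ fixes the point represented by some $z$ in
$\HH\cup\mathbb P^1(\Q)$. Take an Atkin--Lehner matrix $A$ that is scalar mod $p$.
After multiplying it by an element of $\Gamma$, we may assume $Az=z$. Write
$\tr A=tN$. The matrix $A^2/N=tA-1$ lies in $\SL_2(\Z)$ and fixes $z$, so its trace
$t^2N-2$ is at most $2$. As $N>1$, it follows that $t^2N\in\{0,2,3,4\}$. On the other
hand, $A$ is scalar mod $p$, so $(\tr A)^2\equiv4\det A$, that is,
$t^2N\equiv4\pmod p$. Since $p$ is odd, this forces $t^2N=4$. Thus $N=4$, the matrix
$A$ is parabolic and $z$ is a cusp.

Let $g^+$ be the genus of $X^+(N,p)$. For $N\neq4$ there are no fixed points, so
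$2(2g^+-2)=2g-2>0$. For $N=4$ we have $p\geq5$ and $(\mu_4,c_4)=(6,3)$. The involution
$w_4$ exchanges the cusps $0$ and $\infty$, so the fixed points of $w$ are among the
$m/p$ points above the third cusp. Hence $2(2g^+-2)\geq m(1-3/p)-m/p>0$.
\end{pf}

\begin{rem}{\rm
For cusps, the fixed-point statement in this proof also follows from Ogg's
observation \cite{Ogg} that $w_N$ fixes no cusp of $X_0(N)$ unless $N=4$.}
\end{rem}

%-----------------------------------------------------------------------
\section{\large The rational model and the cocycles}\label{model}

This section recalls the model and the cocycles of \cite{Fer}. Both involve an
auxiliary matrix $V$, and the point is that its two occurrences cancel.

Fix an element $V$ of order two in $\PGLp\setminus\PSLp$. The rational model of
$X(N,p)$ in \cite[Section 4]{Fer} classifies pairs $(E,C)$ with a basis of $E[p]$
modulo the group $\F_p^{\,*}\cup\F_p^{\,*}V$. In other words, it is $M/\langle V\rangle$.
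By (\ref{sign}), each orbit $\{x,xV\}$ has exactly one point on $M_+$. Put
$V_\sigma=1$ if $\eps(\sigma)=1$ and $V_\sigma=V$ otherwise. The Galois action of this
model, read on $M_+$, is then
$$\sigma\cdot x\,=\,\sg{x}\,V_\sigma.$$
In the cyclotomic case it commutes with $w$. So $w$ is defined over $\Q$, and
$X^+(N,p)$ inherits a rational model with Galois action given by the same formula.

For a representation $\varrho\colon\G_\Q\To\PGLp$, the elements of $\PGLp$ used in
\cite{Fer} to define the twists are
$$\xi_\sigma\,=\,{}^{\mathrm t}\!\varrho(\sigma)^{-1}\,\hat V_\sigma,\qquad
\xi'_\sigma\,=\,\hat V\;{}^{\mathrm t}\!\varrho(\sigma)^{-1}\,\hat V\,\hat V_\sigma.$$
From now on, let $r=J\varrho J$. This is a conjugate of $\varrho$, so
$\mathcal Q(r)=\mathcal Q(\varrho)$, $\mathcal Q_k(r)=\mathcal Q_k(\varrho)$ and
$|Z(r)|=|Z(\varrho)|$. We have $\hat\xi_\sigma=V_\sigma\,r(\sigma)^{-1}$ and
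$\hat\xi'_\sigma=V_\sigma V r(\sigma)^{-1}V$. Since $V_\sigma^2=1$, we get
\begin{equation}\label{cancel}
(\sigma\cdot x)\,\hat\xi_\sigma\,=\,\sg{x}\,r(\sigma)^{-1},\qquad
(\sigma\cdot x)\,\hat\xi'_\sigma\,=\,\sg{x}\,V r(\sigma)^{-1}V.
\end{equation}

We use twists in the following standard form \cite[X.2]{Si}. Let $X$ be a smooth
projective curve over $\Q$, with Galois action $\sigma\cdot x$. A locally constant map
$\sigma\mapsto c_\sigma$ into $\mathrm{Aut}(X_{\Qbar})$ is a cocycle if and only if
$x\mapsto c_\sigma(\sigma\cdot x)$ is an action of $\G_\Q$, called the \emph{twisted
action}. In that case there are a curve $X_c$ over $\Q$ and a $\Qbar$-isomorphism
$\psi\colon X_c\To X$ with $\psi=c_\sigma\,\sg{\psi}$. This isomorphism identifies
$X_c(\Q)$ with the set of fixed points of the twisted action. The right-hand sides in
(\ref{cancel}) are actions of $\G_\Q$ commuting with $W$, so the cocycle conditions
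below need no further check.

%-----------------------------------------------------------------------
\section{\large Rational points on the twists in the cyclotomic case}\label{cyc}

Let $N$ be a square mod $p$. By (\ref{det}), only representations with determinant
$\eps$ can be realized, so we fix $\varrho$ with $\det\varrho=\eps$. Then $\xi_\sigma$
and $\xi'_\sigma$ lie in $\PSLp$. Let $X^+(N,p)_\varrho$ and $X^+(N,p)'_\varrho$ be the
twists of $X^+(N,p)$ by the cocycles $[\xi_\sigma]$ and $[\xi'_\sigma]$. Each of them
maps to $X^+(N)$ through its isomorphism with $X^+(N,p)$.

\begin{thm}\label{cyc1}
The non-cuspidal non-CM rational points on the disjoint union of $X^+(N,p)_\varrho$
and $X^+(N,p)'_\varrho$ map onto $\mathcal Q(\varrho)$, and each fiber has
$|Z(\varrho)|$ elements. In particular, such points exist exactly when some possibly
fake $\Q$-curve of degree $N$ realizes $\varrho$. When they do, the map is a bijection
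precisely if $Z(\varrho)$ is trivial.
\end{thm}

\begin{pf}
By (\ref{cancel}), the rational points on the first twist are the points $y$ on
$M_+/W$ with $\sg{y}=y\,r(\sigma)$ for all $\sigma$. Those on the second twist are the
points $y$ on $M_+/W$ for which $yV$ satisfies this equation. The map $y\mapsto yV$ is
an isomorphism from $M_+/W$ to $M_-/W$ over $X^+(N)$, and $M/W$ is the disjoint union
of these two curves. So the good rational points on the two twists together
correspond, over $X^+(N)$, to the points in Proposition \ref{count}\,(a).
\end{pf}

Faltings' theorem \cite{Fa} states that a smooth projective curve of genus at least
two over $\Q$ has finitely many rational points. Twisting preserves the genus, and $2$
is not a square mod $3$. Proposition \ref{genus} therefore gives the following.

\begin{coro}\label{fin1}
If $N$ is a square mod $p$ and $(N,p)\neq(4,3)$, then only finitely many isomorphism
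classes of $\Q$-curves of degree $N$ realize $\varrho$.
\end{coro}

Now fix also a quadratic field $k$, with its function $\kappa$. Let
$X(N,p)_{\varrho,k}$ and $X(N,p)'_{\varrho,k}$ be the twists of $X(N,p)$ by the cocycles
$[\xi_\sigma]\,w^{\kappa(\sigma)}$ and $[\xi'_\sigma]\,w^{\kappa(\sigma)}$. Each of them
maps to $X_0(N)$ through its isomorphism with $X(N,p)$.

\begin{thm}\label{cyc2}
The non-cuspidal non-CM rational points on the disjoint union of $X(N,p)_{\varrho,k}$
and $X(N,p)'_{\varrho,k}$ map onto $\mathcal Q_k(\varrho)$, and each fiber has
$|Z(\varrho)|$ elements. In particular, such points exist exactly when some $\Q$-curve
of degree $N$ defined over $k$ realizes $\varrho$. When they do, the map is a bijection
precisely if $Z(\varrho)$ is trivial.
\end{thm}

\begin{pf}
By (\ref{cancel}), the rational points on the first twist are the points $x$ on $M_+$
with $\sg{x}=W^{\kappa(\sigma)}x\,r(\sigma)$ for all $\sigma$. The map $x\mapsto xV$,
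which commutes with the projection to $X_0(N)$, identifies the rational points on the
second twist with the solutions of the same equation on $M_-$. Now apply Proposition
\ref{count}\,(b).
\end{pf}

%-----------------------------------------------------------------------
\section{\large Rational points on the twist in the non-cyclotomic case}\label{noncyc}

Let $N$ be a non-square mod $p$. By (\ref{det}), a $\Q$-curve $E$ of degree $N$ has
$\det\varrho_E\neq\eps$, and its quadratic field is the one cut out by
$\eps\det\varrho_E$. A fake $\Q$-curve has $\det\varrho_E=\eps$. We therefore fix
$\varrho$ with $\det\varrho\neq\eps$. The set $\mathcal Q(\varrho)$ then contains no
fake $\Q$-curves: it consists of the isomorphism classes of $\Q$-curves of degree $N$
realizing $\varrho$, up to Galois conjugation.

The automorphism $[\gamma]$ is now defined for every $\gamma$ in $\PGLp$. Let
$X(N,p)_\varrho$ be the twist of $X(N,p)$ by the cocycle $[\xi_\sigma]$. It maps to
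$X^+(N)$ through its isomorphism with $X(N,p)$.

\begin{thm}\label{noncyc1}
The non-cuspidal non-CM rational points on $X(N,p)_\varrho$ map onto
$\mathcal Q(\varrho)$, and each fiber has $|Z(\varrho)|$ elements. In particular, such
points exist exactly when some $\Q$-curve of degree $N$ realizes $\varrho$. When they
do, the map is a bijection precisely if $Z(\varrho)$ is trivial.
\end{thm}

\begin{pf}
Since $W$ exchanges the components of $M$, the projection $M_+\To M/W$ is an
isomorphism over $X^+(N)$. It turns $[\gamma]$ into $y\mapsto y\hat\gamma$ for every
$\gamma$ in $\PGLp$. By (\ref{cancel}), it turns the twisted action into
$y\mapsto\sg{y}\,r(\sigma)^{-1}$. The good rational points on the twist thus correspond
to the points in Proposition~\ref{count}\,(a).
\end{pf}

As $4$ is a square mod $3$, Proposition \ref{genus} and Faltings' theorem give the
last statement.

\begin{coro}\label{fin2}
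If $N$ is not a square mod $p$ and $(N,p)\neq(2,3)$, then only finitely many
isomorphism classes of $\Q$-curves of degree $N$ realize $\varrho$.
\end{coro}

%-----------------------------------------------------------------------
\end{document}
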